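\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The least overheating that can produce a negative differential resistance:\\ an exact bound, applied to Pr$_{0.8}$Ca$_{0.2}$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The negative differential resistance (NDR) of the ferromagnetic insulator Pr$_{0.8}$Ca$_{0.2}$MnO$_3$ has been attributed to field-assisted hopping, to tunnelling, to Joule heating and to hot electrons. The calculations behind the thermal explanations assume a uniform temperature or a homogeneous ohmic rod or slab. We treat all four mechanisms together, for any shape, disorder and arrangement of the cooling. Let the local slope $\partial\ln J/\partial\ln E$ lie between $1$ and $N$, and let $|\partial\ln J/\partial T|\le b$. We prove that two-terminal NDR, bistability and linear instability are impossible unless some point is overheated by $\Delta T$ with $b\,\Delta T\ge 4(1+\sqrt N)/[4+(1+\sqrt N)^2]$. This constant is optimal for every $N$. The familiar condition $b\,\Delta T\geq1$ is thus necessary in every ohmic sample, but not in mixtures of ohmic and non-ohmic parts. Activated conduction and four-probe measurements are also treated.
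\end{abstract}

\maketitle

Many insulating manganites lose most of their resistance when a current is passed through them, and their voltage often falls as the current rises. In Pr$_{1-x}$Ca$_x$MnO$_3$ (PCMO) with $x\ge0.3$, this negative differential resistance (NDR) was ascribed to the melting of charge order \cite{Asa,Guha}. Mercone \emph{et al.} \cite{M02} then found it at $x=0.2$, in a ferromagnetic insulator with no charge order to melt. A thermometer on their crystal rose by less than 3~K at the onset, so they set heating aside. They suggested instead that the field enhances double-exchange hopping, or that the current tunnels between ferromagnetic domains.

Later work favoured heating. Mercone \emph{et al.} \cite{M05} solved the heat equation for a homogeneous ohmic rod and slab. They confirmed the predicted internal overheating by diffraction on polycrystals of the same composition, and concluded that a surface thermometer is a poor test. Fisher \emph{et al.} \cite{Fisher} found that the NDR of several manganites disappears under short pulses. Jain and Raychaudhuri \cite{Jain} argued that in ferromagnetic insulators the electrons, rather than the lattice, are heated. Whether heating has been excluded remains a live question in other oxides \cite{Cao}.

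The theory used in this debate covers special cases. A device at a single temperature turns over when $\Delta T\,\partial\ln I/\partial T=1$ \cite{Burgess,Fischer,Gibson}. Distributed heating has been analysed for uniform media and filaments \cite{VK,Kroll,Bajaj}. For general shapes, uniqueness of the steady state is known for ohmic bodies cooled through their electrodes \cite{Cimatti} and for small applied data \cite{Pan}. Media that mix ohmic and power-law regions have been studied through existence theorems and numerics \cite{Liero}. Without heating, Duffin's theorem \cite{Duffin} shows that a network of monotone elements has a unique state. To our knowledge, none of this says how much heating is \emph{necessary} in a sample of unknown microstructure, where field effects and heating act together.

Here we determine that amount exactly. It depends on two local material properties and on nothing else. The work is analytical, and the only data used are published ones.

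The conductor may be a bounded body, a finite network of two-terminal elements, or a combination of both. The symbol $\int$ denotes a volume integral over the body and a sum over the elements. For an element, $E$ and $J$ stand for its voltage and current. Current enters and leaves through two equipotential electrodes. If $J'$ is any conserved current of total $I'$, and $E''$ any potential field of total drop $V''$, integration by parts gives Tellegen's identity \cite{Tellegen},
\begin{equation}
\int J'\cdot E''=I'V''. \label{tel}
\end{equation}
Let $\theta=T-T_0$ be the local rise above the bath temperature. We assume that
\begin{equation}
J=\sigma(x,|E|,\theta)\,E,\qquad
n=1+\frac{\partial\ln\sigma}{\partial\ln|E|},\qquad
\beta=\frac{\partial\ln\sigma}{\partial\theta}, \label{law}
\end{equation}
where $\sigma>0$ and $J$ is continuously differentiable in $(E,\theta)$. The dependence on the position $x$ is arbitrary. A fixed anisotropy tensor can be absorbed in a local linear change of $E$ and $J$ that preserves $J\cdot E$.

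The temperature obeys $c\,\partial_t\theta+L\theta=q$, where $q=J\cdot E$ and $c>0$. The heat-loss operator $L$ is defined by
\begin{equation}
\mathcal E(f,f')=\int f'Lf=\int\nabla f\cdot\kappa\nabla f'
+\sum_{\rm links}K_{xy}(f_x-f_y)(f'_x-f'_y)+\sum_{\rm sinks}K_xf_xf'_x . \label{form}
\end{equation}
The coefficients are positive, $\kappa$ is symmetric, and the sums may be integrals. Parts of the surface may be held at $\theta=0$. Every part is thermally connected to the bath, so $\mathcal E$ is positive definite. The thermal system may include bodies that carry no current, such as a substrate, or a lattice distinct from the electrons. Each conducting point heats and senses one temperature, which several elements may share.

If all thermal conductances carry a common factor $k(T)$, one takes $\theta=\int_{T_0}^Tk\,dT$ instead. This includes the hot-electron model of Ref.~\cite{Jain}. Thermoelectric effects are neglected. We consider steady states with $\theta>0$ in the conductor and call the largest value $\theta_{\max}$. In a continuum, the fields are taken to be bounded and regular enough for integration by parts.

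The material enters through two bounds,
\begin{equation}
1\le n\le N,\qquad |\beta|\le b(\theta), \label{class}
\end{equation}
assumed for all fields up to the largest one present. We require $b$ to be positive and continuous, with $\theta\,b(\theta)^2$ nondecreasing over the range considered. A constant $b$ qualifies. So does the law $\sigma\propto\exp[-(T_1/T)^\gamma]$ for $\theta\le T_0/(1+2\gamma)$, which covers activated conduction and variable-range hopping. Define $\theta_*$, assumed to lie inside that range, by
\begin{equation}
\theta_*\,b(\theta_*)=g(N),\qquad
g(N)=\frac{4(1+\sqrt N)}{4+(1+\sqrt N)^2}. \label{g}
\end{equation}
Thus $g(1)=1$, $g(4)=12/13$, $g(9)=4/5$ and $g(25)=3/5$.

\medskip\noindent\textbf{Result 1.} \emph{Assume Eq.~(\ref{class}).}

\emph{(a) Around a steady state with $\theta_{\max}<\theta_*$, every nonzero solution of the linearized equations that varies as $e^{\lambda t}$ with $\mathrm{Re}\,\lambda\ge0$ satisfies $\mathrm{Re}(\delta I\,\overline{\delta V})>0$. Hence $dV/dI>0$, and there is no growing or marginal mode at fixed current, at fixed voltage, or with any passive load.}

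\emph{(b) Any two distinct steady states with $\theta_{\max}<\theta_*$ satisfy $(V_1-V_2)(I_1-I_2)>0$. Hence there is no bistability among such states, even between disconnected branches.}

\medskip\noindent\textbf{Result 2.} \emph{For every $N\geq1$ and every admissible $b$, the value $\theta_*$ cannot be increased. There is a network obeying Eq.~(\ref{class}) with a marginal mode at $\theta_{\max}=\theta_*$. There are also such networks, of at most six elements, with $dV/dI<0$ and $\theta_{\max}$ arbitrarily close to $\theta_*$.}

\medskip
The proof of Result 1 combines one thermal inequality with one local identity. The inequality is Picone's \cite{Picone}: if $L\theta=q\geq0$, then
\begin{equation}
\mathcal E(f,\bar f)\ \ge\ \int \frac{q\,|f|^2}{\theta} \label{pic}
\end{equation}
for every $f$ that vanishes where the temperature is clamped. It suffices to take $f$ real. Put $\vartheta=\theta+\epsilon$ with $\epsilon>0$, and compare $\mathcal E(f,f)$ with $\mathcal E(\theta,f^2/\vartheta)=\int qf^2/\vartheta$ term by term. The three terms of Eq.~(\ref{form}) give the differences
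\[
\vartheta^2\,\nabla\frac f\vartheta\cdot\kappa\nabla\frac f\vartheta,\qquad
K_{xy}\vartheta_x\vartheta_y\Big(\frac{f_x}{\vartheta_x}-\frac{f_y}{\vartheta_y}\Big)^2,\qquad
K_xf_x^2\,\frac{\epsilon}{\vartheta_x}.
\]
All are nonnegative, and $\epsilon\to0$ yields Eq.~(\ref{pic}).

For the local identity, write $\tau=\delta\theta$. Where $E\ne0$, split the perturbation into parts along and across the field: $\delta E=eE+\delta E_\perp$ and $\delta J=jJ+\sigma\,\delta E_\perp$. Equation~(\ref{law}) gives
\begin{equation}
j=ne+\beta\tau,\qquad \delta q=q\,(j+e). \label{lin}
\end{equation}
For a constant $A>0$, define
\begin{equation}
Q=\mathrm{Re}\,(\delta J\cdot\overline{\delta E})-A\,\mathrm{Re}\,(\delta q\,\bar\tau)+A\,\frac{q|\tau|^2}{\theta}. \label{Q}
\end{equation}
Substituting Eq.~(\ref{lin}) and completing the square in $e$, we find
\begin{equation}
Q=\sigma|\delta E_\perp|^2+qn\Big|e+\frac{\beta-(n+1)A}{2n}\,\tau\Big|^2
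+qA\Big(\frac1\theta-D\Big)|\tau|^2, \label{sq}
\end{equation}
where
\begin{equation}
D(n,\beta)=\frac{\beta^2+2(n-1)A\beta+(n+1)^2A^2}{4nA}
=\frac{(\beta-A)^2}{4nA}+\frac{nA}{4}+\frac{\beta+A}{2}. \label{D}
\end{equation}
Where $E=0$, we simply have $Q=\sigma|\delta E|^2$.

We need one value of $A$ for which $\theta D<1$ at every point. Put $s=\sqrt N$ and $b_*=b(\theta_*)$, and choose $A=b_*/(1+s)$. Then $b_*-A=sA$. Since $N/n+n\le N+1$ for $1\le n\le N$, the second form of $D$ gives
\[
D(n,b_*)=\frac A4\Big(\frac Nn+n\Big)+\frac{A(2+s)}{2}\le\frac A4\,(s^2+2s+5)=\frac{b_*}{g(N)}=\frac1{\theta_*}.
\]
Now use the first form of $D$. Because $n\geq1$, replacing $\beta$ by $b(\theta)$ can only increase it. The products $\theta b^2$ and $\theta b$ do not decrease with $\theta$. For $\theta<\theta_*$ we therefore have
\begin{equation}
\theta D(n,\beta)\le\theta D\big(n,b(\theta)\big)<\theta_*D(n,b_*)\le1. \label{crit}
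\end{equation}
So $Q\ge0$. Moreover, $Q=0$ forces $\delta E=0$, and also $\tau=0$ if $E\ne0$.

To prove part (a), multiply the linearized heat equation $\lambda c\tau+L\tau=\delta q$ by $\bar\tau$ and integrate. With Eq.~(\ref{pic}),
\begin{equation}
\mathrm{Re}\int\delta q\,\bar\tau=\mathrm{Re}\,\lambda\int c|\tau|^2+\mathcal E(\tau,\bar\tau)\ \ge\ \int\frac{q|\tau|^2}{\theta}. \label{heat}
\end{equation}
Equations~(\ref{tel}), (\ref{Q}) and (\ref{heat}) give $\mathrm{Re}(\delta I\,\overline{\delta V})\ge\int Q\ge0$. If the left side vanishes, then $Q=0$ everywhere, so $\delta E=0$ and $\delta q=0$. The equality in Eq.~(\ref{heat}) then gives $\tau=0$ everywhere, and the solution is trivial. A fixed current, a fixed voltage or a passive load imposes $\mathrm{Re}(\delta I\,\overline{\delta V})\le0$, so none of them admits a mode with $\mathrm{Re}\,\lambda\ge0$.

For part (b) we interpolate in the \emph{square} of the temperature rise, a device known from sublinear elliptic equations \cite{BO}. Let $\Delta$ denote the difference between states 2 and 1. At each point set
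\[
E_t=E_1+t\,\Delta E,\qquad \theta_t^2=\theta_1^2+t\,\Delta(\theta^2),\qquad 0\le t\le1,
\]
and define $J_t$ and $q_t$ by Eq.~(\ref{law}). These intermediate states need not solve the field equations, because Eqs.~(\ref{sq}) and (\ref{crit}) are local. Take $\delta=d/dt$, so that $\delta E=\Delta E$ and $\theta_t\tau=\Delta(\theta^2)/2$. Equation~(\ref{Q}) becomes a total derivative,
\[
Q_t=\frac{d}{dt}\Big[J_t\cdot\Delta E-\frac A2\,\Delta(\theta^2)\,\frac{q_t}{\theta_t}\Big].
\]
Integrating over $t$ and over the sample, and using Eq.~(\ref{tel}), we obtain
\begin{equation}
\Delta I\,\Delta V=\int\!\!\int_0^1Q_t\,dt+\frac A2\int\Delta(\theta^2)\,\Delta\Big(\frac q\theta\Big). \label{fin}
\end{equation}
Since $\int q_k\theta_k=\mathcal E(\theta_k,\theta_k)$, the last integral equals
\[
\Big[\mathcal E(\theta_1,\theta_1)-\int\frac{q_2\theta_1^2}{\theta_2}\Big]
+\Big[\mathcal E(\theta_2,\theta_2)-\int\frac{q_1\theta_2^2}{\theta_1}\Big].
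\]
Both brackets are nonnegative by Eq.~(\ref{pic}). If $\Delta I\,\Delta V\le0$, then $Q_t=0$ throughout. This gives $E_1=E_2$, and $\theta_1=\theta_2$ wherever the field is nonzero. Hence $q_1=q_2$, and the two states coincide. This completes the proof of Result 1.

We turn to Result 2. For $N=1$, take one ohmic element with $\beta=b(\theta)$. It has $d\ln V/d\ln I=(1-\beta\theta)/(1+\beta\theta)$, and a marginal mode at fixed voltage when $\beta\theta=1$. That settles this case.

For $N>1$ we use a Wheatstone bridge with electrodes $S$ and $G$ and inner nodes 1 and 2. The arms $S1$ and $1G$ share a temperature $\theta_+$, and the arms $S2$ and $2G$ share a temperature $\theta_-$. Each pair is linked only to the bath, by a conductance $K_\pm$. The four arms have $\beta=b(\theta)$. The cross link $12$ is an ohmic resistor with $\beta=0$, cooled well enough to stay colder than the arms.

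We first prescribe a steady state and a static perturbation, and choose the cooling afterwards. For $1/s<y\le1$, put
\[
m=s+3,\qquad M=s^2+s+2,\qquad z=\frac{s-y}{y(sy-1)},
\]
and, in arbitrary units of voltage and current, take
\[
\begin{array}{c|ccc|ccc}
\text{element}&\ n\ &\text{voltage}&\text{current}&e&j&u=\beta\tau\\ \hline
S\to1&1&1&M&-(s-1)&m&2(1+s)\\
1\to G&N&syz&m&(s-1)/s&M&2(1+s)\\
S\to2&N&s/y&m&-y(s-1)/s&-yM&-2y(1+s)\\
2\to G&1&z&M&y(s-1)&-ym&-2y(1+s)\\
1\to2&1&s/y-1&M-m&0&0&0
\end{array}
\]
All voltages and currents are positive, so suitable prefactors in $\sigma$ realize them. In the two non-ohmic arms, $n$ rises from 1 at zero field to $N$ at the operating point. The pattern of the four pairs $(j,e)$ at $y=1$ is the four-point configuration known from the theory of laminates \cite{Tartar}.

Each row satisfies $j=ne+u$. The steady state obeys Kirchhoff's laws, with $V=1+syz=s/y+z$. The perturbation obeys them too. The current changes by $mM$ in both arms of the first pair and by $-ymM$ in both arms of the second. The voltage changes by $-(s-1)$ across both $S1$ and $S2$, and by $yz(s-1)$ across both $1G$ and $2G$. At the terminals,
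\begin{equation}
\delta V=\frac{(s^2-1)(1-y)}{sy-1},\qquad \delta I_{\rm bridge}=mM(1-y). \label{dV}
\end{equation}
For $y<1$, add an ohmic shunt from $S$ to $G$. It carries the current $mM(1-y)$, has $\beta=b(\theta)$, and shares the temperature $\theta_-$. Its relative change of current is $\delta V/V-2y(1+s)$, so the total is
\begin{equation}
\delta I=mM(1-y)\Big[1+\frac{\delta V}{V}-2y(1+s)\Big]. \label{dI}
\end{equation}
For $y$ slightly below 1, we have $\delta V>0$ and $\delta I<0$.

Let $P_\pm$ be the power dissipated at the temperature $\theta_\pm$. The heat balances $K_\pm\theta_\pm=P_\pm$ and $K_\pm\tau_\pm=\delta P_\pm$ both hold if we choose $K_\pm=P_\pm/\theta_\pm$, with $\theta_\pm$ fixed by
\begin{equation}
\theta_\pm\, b(\theta_\pm)=g_\pm\equiv\frac{u_\pm P_\pm}{\delta P_\pm}. \label{gpm}
\end{equation}
At $y=1$ we have $z=1$, and the table gives
\[
P_\pm=M+sm=2(1+s)^2,\qquad
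\pm\,\delta P_\pm=4M+m(sM+s-1)=(1+s)^2(s^2+2s+5).
\]
Therefore $g_\pm=g(N)$ and $\theta_\pm=\theta_*$. Equation~(\ref{dV}) shows that the perturbation is then a marginal mode with $\delta V=\delta I=0$. For $y\to1$ from below, $\theta_\pm\to\theta_*$ by continuity, while $\delta V\,\delta I<0$.

It remains to check that this perturbation is the tangent of an actual $V$--$I$ curve. Given $u_+$, $u_-$ and $\delta V$, the linearized electrical problem has a unique solution. We can thus write
\[
\delta P_\pm=H_{\pm+}u_++H_{\pm-}u_-+B_\pm\,\delta V .
\]
Here $B_\pm>0$. Indeed, for $u_\pm=0$ the perturbation is that of a bridge of positive resistors, whose inner potentials lie strictly between those of the electrodes. The linearized heat balances $P_\pm u_\pm/g_\pm=\delta P_\pm$ have the determinant
\[
\Big(\frac{P_+}{g_+}-H_{++}\Big)\Big(\frac{P_-}{g_-}-H_{--}\Big)-H_{+-}H_{-+}
=\frac{\delta V}{u_+u_-}\big(B_+H_{-+}u_++B_-H_{+-}u_-+B_+B_-\delta V\big).
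\]
The last factor is affine in $u_\pm$, with a nonzero constant term. Should it vanish, we change $u_\pm$ by an arbitrarily small amount and recompute $\theta_\pm$ from Eq.~(\ref{gpm}). The determinant is then nonzero, and $\delta V\,\delta I$ is still negative. The implicit function theorem gives a smooth branch of steady states with $dV/dI<0$. This proves Result 2.

The curves of Ref.~\cite{M02} were taken with four probes, and a voltage $U$ read between inner probes needs separate treatment. For an ohmic sample, let $E'$ be the field produced by a unit current driven through the voltage probes, with $\sigma$ frozen at its operating value. Put $P=IV$ and define
\[
\langle f\rangle=\frac1P\int qf,\qquad w=\frac{P}{U}\,\frac{\sigma E\cdot E'}{q},\qquad \chi^2=\langle w^2\rangle .
\]
The weight $w$ is the usual four-probe sensitivity \cite{Ges}. It has $\langle w\rangle=1$, so $\chi\geq1$. If the probes are equipotential cross sections enclosing a fraction $\eta$ of the dissipation, then $\chi^2=1/\eta$.

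\medskip\noindent\textbf{Result 3.} \emph{(a) Let $N=1$ and $\Gamma=\theta_{\max}b(\theta_{\max})<1$. With $R=V/I$ and $Z=\delta V/\delta I$ at any frequency,}
\begin{equation}
\Big|\frac{Z-R}{Z+R}\Big|\le\Gamma,\qquad\text{and at zero frequency}\qquad
\frac{d\ln U}{d\ln I}\ge\frac{1-2\chi\Gamma+\Gamma^2}{1-\Gamma^2}. \label{four}
\end{equation}
\emph{Four-probe NDR therefore requires $\Gamma\ge\chi-\sqrt{\chi^2-1}$.}

\emph{(b) In a wire, where every element carries the whole current, let $n\ge1$ and $\beta\ge0$. Then four-probe NDR requires $\beta\theta\ge1/2$ somewhere between the probes. The constant $1/2$ is optimal.}

\medskip
The ratio $(Z-R)/(Z+R)$ is familiar from the theory of bolometers at a single temperature \cite{Jones}. To prove part (a), put $h=j+e$ and $u=\beta\tau=j-e$. Equation~(\ref{heat}) and the Cauchy--Schwarz inequality give $\langle|\tau|^2/\theta\rangle\le\langle\theta|h|^2\rangle$. Since $\beta^2\theta\le\theta_{\max}b(\theta_{\max})^2$, it follows that
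\[
\langle|u|^2\rangle\le\Gamma^2\langle|h|^2\rangle .
\]
Let $i=\delta I/I$ and $v=\delta V/V$. Equation~(\ref{tel}) gives $\langle j\rangle=i$ and $\langle e\rangle=v$. It also gives $\mathrm{Re}\langle j\bar e\rangle\le\mathrm{Re}(i\bar v)$, the difference being $\int\sigma|\delta E_\perp|^2/P$. Hence the variance of $h$ does not exceed the variance $r^2$ of $u$, and
\begin{equation}
|i-v|^2+(1-\Gamma^2)\,r^2\le\Gamma^2|i+v|^2. \label{disc}
\end{equation}
Dropping $r^2$ gives the first inequality in Eq.~(\ref{four}).

For the second, take a static perturbation with $i=1$. Multiply $\delta J=\sigma\,\delta E+uJ$ by $E'$ and integrate. Reciprocity gives $\int\delta J\cdot E'=U\,\delta I/I$ and $\int\sigma\,\delta E\cdot E'=\delta U$, so that
\[
\frac{\delta U}{U}=1-\langle wu\rangle\ \ge\ 1-\langle u\rangle-r\sqrt{\chi^2-1}.
\]
Since $v=1-\langle u\rangle$, Eq.~(\ref{disc}) confines the point $(\langle u\rangle,r)$ to a disc of centre $(-2\Gamma^2/(1-\Gamma^2),0)$ and radius $2\Gamma/(1-\Gamma^2)$. On this disc, $\langle u\rangle+r\sqrt{\chi^2-1}$ is at most $2\Gamma(\chi-\Gamma)/(1-\Gamma^2)$. This gives the second inequality.

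In part (b), $j=1$ everywhere and $e=(1-\beta\tau)/n$. The static heat equation becomes
\[
L\tau+\frac{q\beta}{n}\,\tau=q\Big(1+\frac1n\Big).
\]
The maximum principle gives $\tau\ge0$. Then $L\tau\le2q=2L\theta$, so $\tau\le2\theta$. Thus $e>0$ wherever $\beta\theta<1/2$, which proves the bound. To approach it, probe an element of negligible power that shares its temperature with an ohmic series resistance having $\beta=0$. In that limit $\tau=2\theta$.

The findings can be collected as follows. (i) Two-terminal NDR needs an overheating of at least $\theta_*$, whatever the shape, disorder and cooling. (ii) Mixing ohmic and non-ohmic parts lowers the single-temperature threshold by at most the factor $g(N)$, and this factor is reached. (iii) Four-probe NDR can appear earlier, for example at half the single-temperature threshold when the current contacts supply the heat.

These statements extend the rod and slab calculations of Ref.~\cite{M05}. For an exponential ohmic law, those solutions reach their voltage maximum at $b\theta_{\max}=1.39$ and $1.19$, respectively. Result 1 shows that no other shape, pattern of inhomogeneity or current filament can bring this number below 1. Result 2 shows why testing each part separately is unsafe in non-ohmic media. For $N=9$, the bridge becomes marginal when all four arms have $\beta\theta=0.8$, although each would be stable on its own.

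We now return to Pr$_{0.8}$Ca$_{0.2}$MnO$_3$. A mobility that rises with the local field, as proposed in Ref.~\cite{M02}, means $n\ge1$. The same holds for a tunnel barrier whose conductance rises with its voltage. Without heating, no arrangement of such regions gives two-terminal NDR, in agreement with Duffin's theorem. Result 1 shows how much they can help once heating is present. For inelastic tunnelling through chains of up to three localized states, the current is a positive combination of $V$, $V^{7/3}$ and $V^{7/2}$ \cite{GM}. Then $N=7/2$ and $g=0.94$. Junctions of this kind, placed in any way, reduce the necessary overheating by only about 6\%.

For a numerical scale, the resistivity fit of Ref.~\cite{M05} gives $b=0.3$~K$^{-1}$ above 100~K. If this value bounds the local coefficient, then $\theta_*=3.3$~K for ohmic conduction, $3.1$~K for $N=7/2$ and $2.7$~K for $N=9$. The four-probe wire bound is $1.7$~K. The fit was made on polycrystals, so these figures are only indicative for the crystal of Ref.~\cite{M02}. They do show that its 3~K reading would not exclude heating even if it were the true maximum. A conclusive test must bound the hottest point, including the electron temperature, below the appropriate threshold.

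The results are necessary conditions, and they do not by themselves identify the mechanism in that crystal. They do not cover a local law with its own negative slope, nonlocal transport, or a slow internal variable other than temperature. We have not shown that Eq.~(\ref{four}) is optimal for $\chi>1$. For non-ohmic samples with arbitrary probes there can be no such bound, since the off-balance voltage of an isothermal nonlinear bridge can fall as the current rises. Result 1 applies to four-probe data when the probed section is itself a two-terminal conductor, thermally independent of the ends.

In conclusion, a conductor whose local conductivity does not fall with field cannot show two-terminal NDR until its hottest point reaches $\theta_*$, given by Eq.~(\ref{g}), and this threshold is exact. Field-enhanced hopping and tunnelling can lower the required heating by a known factor, but they cannot replace it. Two-terminal NDR observed with the hottest point below $\theta_*$ would establish a mechanism outside this whole class.

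\end{document}
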